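\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\LE}{G}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[Short vectors in $\Delta$-modular lattices]{The sharp dimension threshold for short vectors in $\Delta$-modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C07, 11H06, 52B20, 90C10}

\keywords{Bounded subdeterminants, shortest vector, residue classes, polar body, integer hull, sparse solutions}

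\begin{abstract}
Let $A$ be an integer matrix of full column rank $n$ whose maximal minors are at most $\Delta$ in absolute value. We prove that the lattice $A\Z^n$ contains a nonzero vector with entries in $\{-1,0,1\}$ as soon as $n\geq\Delta$. This is best possible for every $\Delta$ and determines the threshold function of Kuhlmann and Weismantel, whose upper bound is quadratic in $\Delta$. Sharp bounds follow for the dimension of the faces of a polyhedron that carry the vertices of its integer hull, and for the support of optimal solutions of integer programs. The proof counts residue classes with respect to a carefully chosen lattice parallelepiped.
\end{abstract}

\maketitle

\section{Introduction}

We write $\cP^n_0$ for the family of $n$-dimensional polytopes $P\subset\R^n$ with $P=-P$, and we speak of a \emph{lattice polytope} if the vertices belong to $\Z^n$. The polar of $P$ is $P^\star=\{y\in\R^n:x^\intercal y\leq1\text{ for all }x\in P\}$. For a bounded set $S\subset\R^n$ we put $\LE(S)=\#(S\cap\Z^n)$, and $\inter S$ and $\dim S$ stand for its interior and the dimension of its affine hull. The largest volume of a parallelepiped spanned by points of $P$ is
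\[\Delta(P)=\max\{|\det(x_1,\dots,x_n)|:x_1,\dots,x_n\in P\}.\]
By multilinearity, this maximum is attained at vertices. An integer matrix of full rank is called \emph{$\Delta$-modular} if its maximal minors are at most $\Delta$ in absolute value. The unit vectors are denoted by $e_i$ and the all-ones vector by $\one$.

Our subject is the length, in the maximum norm, of a shortest nonzero vector of the lattice $A\Z^n$, where $A$ is a $\Delta$-modular matrix of full column rank $n$. This length is a positive integer. If $P\in\cP^n_0$ is the convex hull of the rows of $A$ and their negatives, then $\Delta(P)\leq\Delta$, and the length equals one exactly if $\LE(P^\star)>1$. For $\Delta=1$ this is always so. Kuhlmann and Weismantel~\cite{KW} discovered that it is so for every $\Delta$, provided that $n$ is large in terms of $\Delta$ alone. Let $f(\Delta)$ be the least nonnegative integer such that, for every $n>f(\Delta)$ and every $\Delta$-modular matrix $A$ of full column rank $n$, there is a $z\in\Z^n$ with $\|Az\|_\infty=1$. They proved
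\begin{equation}
\Delta-1\leq f(\Delta)\leq\left\lceil\frac{\Delta-1}{2}\right\rceil(\Delta-1),\label{eqn_KW}
\end{equation}
and deduced that the shortest vector problem in the maximum norm is fixed parameter tractable in $\Delta$. The two sides of \eqref{eqn_KW} agree only for $\Delta\leq3$. To our knowledge, the value of $f(\Delta)$ for $\Delta\geq4$, and even its order of growth, has remained open.

Here we solve this problem by showing that the lower bound is the truth. Our counting argument resembles a step behind Henze's Blichfeldt-type inequality~\cite[Lem.~2.1 and proof of Thm.~1.1]{Henze}. One spans a parallelepiped by $n$ lattice points of the body and sorts lattice points into residue classes, the number of classes being the volume of the parallelepiped. Residue classes for a parallelepiped of maximal volume were used in \cite{AS,PGTM} to bound the number of columns of $\Delta$-modular matrices, and on the polar side in the proof of \eqref{eqn_KW}. We also work on the polar side. There, an arbitrary parallelepiped of maximal volume provides $n+1$ points whose differences lie in $2P^\star$, whereas the counting argument needs them in the interior of $2P^\star$. The new ingredient is that this can always be achieved by choosing the right maximizer. Recall that the basis $r_1,\dots,r_n$ dual to a basis $a_1,\dots,a_n$ of $\R^n$ is given by $a_i^\intercal r_j=\delta_{ij}$.

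\begin{lemma}\label{lem_simplex}
Every $P\in\cP^n_0$ has vertices $a_1,\dots,a_n$ with $|\det(a_1,\dots,a_n)|=\Delta(P)$ such that the dual basis $r_1,\dots,r_n$, together with $r_0=0$, satisfies
\[r_i-r_j\in\inter(2P^\star)\quad\text{for all}\quad 0\leq i,j\leq n.\]
\end{lemma}

Distributing $r_0,\dots,r_n$ over the residue classes gives the threshold, as well as the exact number of independent short vectors that can be guaranteed.

\begin{theorem}\label{thm_threshold}
Every lattice polytope $P\in\cP^n_0$ satisfies
\[\dim(P^\star\cap\Z^n)\geq n+1-\Delta(P)\quad\text{and}\quad\LE(P^\star)\geq\frac{(n+1)^2}{\Delta(P)}-n.\]
The first bound is attained for every $n$ and every value $\Delta(P)\in\{1,\dots,n+1\}$. In particular,
\[f(\Delta)=\Delta-1\quad\text{for every}\quad\Delta\in\N.\]
\end{theorem}

We apply this result to the \emph{integer hull} $Q_I=\conv(Q\cap\Z^n)$ of a polyhedron $Q=\{x\in\R^n:Ax\leq b\}$, with $A$ as above and $b$ integral. For $\Delta=1$, the vertices of $Q_I$ are vertices of $Q$ by the theorem of Hoffman and Kruskal~\cite{HK}. For $\Delta=2$, Veselov and Chirkov~\cite{VC} showed that they lie on edges of $Q$. For general $\Delta$, it was derived from \eqref{eqn_KW} in \cite{KW} that they lie on faces of dimension $O(\Delta^2)$. The case $k=0$ of the next statement is the sharp common extension of the two earlier theorems.

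\begin{theorem}\label{thm_faces}
Let $A$ be a $\Delta$-modular matrix of full column rank $n$, let $b$ be integral, and let $Q=\{x\in\R^n:Ax\leq b\}$. Then every lattice point of a $k$-dimensional face of $Q_I$ lies in a face of $Q$ of dimension at most
\[k+\Delta-1.\]
This bound is best possible for all $k$ and $\Delta$.
\end{theorem}

Section~\ref{sect_2} contains the proofs of Lemma~\ref{lem_simplex} and Theorem~\ref{thm_threshold}. Theorem~\ref{thm_faces} is proved in Section~\ref{sect_3}, along with the sharp bound $m+\Delta-1$ on the support of optimal solutions of integer programs with $m$ equations.

\section{Proofs of Lemma \ref{lem_simplex} and Theorem \ref{thm_threshold}}\label{sect_2}

Let $a_1,\dots,a_n\in\Z^n$ be linearly independent, with dual basis $r_1,\dots,r_n$. Every $z\in\Z^n$ can be written as $z=\sum_{l=1}^n(a_l^\intercal z)r_l$. Hence $\Z^n$ is a sublattice of $\Gamma=\Z r_1+\dots+\Z r_n$. Its index is $|\det(a_1,\dots,a_n)|$, the volume of the parallelepiped $\sum_{l=1}^n[0,a_l]$.

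We begin with the counting step, which is a discrete form of Blichfeldt's pigeonhole principle~\cite{Blichfeldt}. The integrality of the vertices of $P$ gains a factor of two.

\begin{lemma}\label{lem_classes}
Let $P\in\cP^n_0$ be a lattice polytope and let $\Gamma$ be a lattice that contains $\Z^n$ with index $D$. If $X\subset\Gamma$ consists of $s$ affinely independent points and $X-X\subset\inter(2P^\star)$, then
\[\dim(P^\star\cap\Z^n)\geq s-D\quad\text{and}\quad\LE(P^\star)\geq\frac{s^2}{D}-s+1.\]
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_t$ be the nonempty intersections of $X$ with the residue classes of $\Gamma$ modulo $\Z^n$, so that $t\leq D$. Let $x,y\in X_j$ and let $a$ be a vertex of $P$. Then $x-y\in\Z^n$, and so $a^\intercal(x-y)$ is an integer. It is smaller than $2$ by assumption, and thus at most $1$. This shows that
\[X_j-X_j\subseteq P^\star\cap\Z^n\quad\text{for}\quad j=1,\dots,t.\]

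Fix a point $x_j\in X_j$ for each $j$. As $X$ is affinely independent, the $s-t$ vectors $x-x_j$, with $x\in X_j\setminus\{x_j\}$ and $1\leq j\leq t$, are linearly independent. This gives the first inequality. Affine independence also implies that different ordered pairs of distinct points of $X$ have different differences. Counting the origin as well and using the Cauchy--Schwarz inequality, we get
\[\LE(P^\star)\geq1+\sum_{j=1}^t\#X_j\,(\#X_j-1)\geq1+\frac{s^2}{D}-s.\qedhere\]
\end{proof}

The proof of Lemma~\ref{lem_simplex} is an exchange argument. A pair of indices that violates the claim offers two ways of exchanging a vertex without changing the determinant, and a suitable potential increases for at least one of them. The lemma is related to the existence of simplicial cells in hyperplane arrangements (see Shannon~\cite{Shannon}). Indeed, for a lattice polytope with $\Delta(P)=1$ it says that $r_1,\dots,r_n$ span a cell of the arrangement of the linear hyperplanes orthogonal to the vertices of $P$.

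\begin{proof}[Proof of Lemma \ref{lem_simplex}]
Let $\cB$ be the finite, nonempty set of all $n$-tuples $B=(a_1,\dots,a_n)$ of vertices of $P$ with $|\det B|=\Delta(P)$. Let $r_1,\dots,r_n$ be the basis dual to such a $B$. By Cramer's rule, replacing $a_l$ by a point $x$ multiplies the determinant by $x^\intercal r_l$. Hence,
\begin{equation}
|x^\intercal r_l|\leq1\quad\text{for all}\quad x\in P,\ 1\leq l\leq n.\label{eqn_Cramer}
\end{equation}

Since $\cB$ is finite, there is a $c\in\R^n$ that is orthogonal to no vector of the dual basis of any member of $\cB$. We fix such a $c$ and choose $B\in\cB$ for which
\[\Phi(B)=\sum_{l=1}^n|c^\intercal r_l|\]
is maximal. As $P=-P$, we may replace any $a_l$ by $-a_l$. This replaces $r_l$ by $-r_l$ and leaves $\Phi$ unchanged. So we can assume that
\[\gamma_l=c^\intercal r_l>0\quad\text{for}\quad l=1,\dots,n.\]
We claim that this $B$ has the desired property.

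Suppose that it does not. Then there are indices $i\neq j$ and a vertex $a$ of $P$ with $a^\intercal(r_i-r_j)\geq2$. Put $\alpha_l=a^\intercal r_l$. By \eqref{eqn_Cramer}, neither $i$ nor $j$ is zero, and
\[\alpha_i=1,\qquad\alpha_j=-1.\]
Let $B'$ arise from $B$ by replacing $a_i$ by $a$, and let $B''$ arise from $B$ by replacing $a_j$ by $-a$. Both tuples have the same determinant as $B$, so they belong to $\cB$. Their dual bases are
\begin{align*}
r_i'&=r_i,&r_l'&=r_l-\alpha_lr_i\quad\text{for }l\neq i,\\
r_j''&=r_j,&r_l''&=r_l+\alpha_lr_j\quad\text{for }l\neq j,
\end{align*}
as one checks by taking scalar products. In particular, $r_j'=r_i''=r_i+r_j$, and therefore
\begin{align*}
\Phi(B')&=\gamma_i+(\gamma_i+\gamma_j)+\sum_{l\neq i,j}|\gamma_l-\alpha_l\gamma_i|,\\
\Phi(B'')&=\gamma_j+(\gamma_i+\gamma_j)+\sum_{l\neq i,j}|\gamma_l+\alpha_l\gamma_j|.
\end{align*}
Put $\sigma=\sum_{l\neq i,j}\alpha_l$. Dropping the absolute values yields
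\[\Phi(B')\geq\Phi(B)+\gamma_i(1-\sigma)\quad\text{and}\quad\Phi(B'')\geq\Phi(B)+\gamma_j(1+\sigma).\]
At least one of the numbers $1-\sigma$ and $1+\sigma$ is positive, which contradicts the maximality of $\Phi(B)$.
\end{proof}

Next, we describe the extremal polytopes. The lower bound $f(\Delta)\geq\Delta-1$ is due to \cite{KW}. We include a proof in a form that is needed again in Section~\ref{sect_3}.

\begin{lemma}\label{lem_example}
For $d\geq1$, let $v_i=e_i\in\Z^d$, $1\leq i\leq d$, let $v_0=-\one$, and put
\[R_d=\conv\{v_i-v_j:0\leq i,j\leq d\}\in\cP^d_0.\]
Then $\Delta(R_d)=d+1$ and $R_d^\star\cap\Z^d=\{0\}$. Moreover, $e_1,\dots,e_d\in R_d$.
\end{lemma}

\begin{proof}
Any $d$ linearly independent vectors of the form $v_i-v_j$ correspond to the edges of a spanning tree on $\{0,\dots,d\}$. They thus generate the same lattice as $v_1-v_0,\dots,v_d-v_0$, and this lattice has determinant $\det(I_d+\one\one^\intercal)=d+1$.

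If $z\in R_d^\star\cap\Z^d$, then the integers $v_0^\intercal z,\dots,v_d^\intercal z$ add up to zero and differ pairwise by at most one. So they all vanish, and $z=0$. The last assertion follows from $v_i=\frac1{d+1}\sum_{j=0}^d(v_i-v_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold}]
Take $a_1,\dots,a_n$ and $X=\{r_0,\dots,r_n\}$ from Lemma~\ref{lem_simplex}. The $a_l$ are lattice points, so $\Gamma=\Z r_1+\dots+\Z r_n$ contains $\Z^n$ with index $\Delta(P)$. Both inequalities now follow from Lemma~\ref{lem_classes} with $s=n+1$ and $D=\Delta(P)$.

For the sharpness, let $1\leq\Delta\leq n+1$, put $d=\Delta-1$, and consider
\begin{equation}
P_{n,\Delta}=\conv\big((R_d\times\{0\})\cup\{\pm e_{d+1},\dots,\pm e_n\}\big),\label{eqn_example}
\end{equation}
where $R_0=\{0\}$. Among any $n$ linearly independent vertices of $P_{n,\Delta}$, exactly $d$ belong to $R_d\times\{0\}$. Hence $\Delta(P_{n,\Delta})=\Delta$ by Lemma~\ref{lem_example}. The polar polytope is $R_d^\star\times[-1,1]^{n-d}$, and so
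\begin{equation}
P_{n,\Delta}^\star\cap\Z^n=\{0\}\times\{-1,0,1\}^{n-d}\label{eqn_example_points}
\end{equation}
has dimension $n+1-\Delta$.

Finally, let $A$ be $\Delta$-modular of full column rank $n\geq\Delta$, and let $P$ be the convex hull of its rows and their negatives. The first inequality provides a nonzero $z\in P^\star\cap\Z^n$, and then $\|Az\|_\infty=1$. Thus $f(\Delta)\leq\Delta-1$. For $\Delta\geq2$, the matrix whose rows are the vertices of $R_{\Delta-1}$ shows that $f(\Delta)\geq\Delta-1$.
\end{proof}

\section{An application of Theorem \ref{thm_threshold} to integer hulls}\label{sect_3}

A lattice point $z$ of a polyhedron is not a vertex of the integer hull if there is a nonzero lattice vector $u$ for which both $z+u$ and $z-u$ are feasible. As in \cite{KW}, we obtain such vectors as short vectors on which the constraints that are tight at $z$ vanish. This requires a version of Theorem~\ref{thm_threshold} for subspaces. For a set $I$ of row indices, $A_I$ denotes the corresponding submatrix of $A$.

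\begin{corollary}\label{cor_subspace}
Let $A$ be a $\Delta$-modular matrix of full column rank $n$, and let $L=\{x\in\R^n:A_Ix=0\}$ for some set $I$ of row indices. Then there are at least $\dim L+1-\Delta$ linearly independent vectors $u\in L\cap\Z^n$ with $\|Au\|_\infty=1$.
\end{corollary}

\begin{proof}
We may assume that $d=\dim L\geq1$. Extend a basis $U_2$ of the lattice $L\cap\Z^n$ to a unimodular matrix $U=(U_1\,|\,U_2)$, and let $J\subseteq I$ index $n-d$ linearly independent rows of $A$. Since $A_JU_2=0$, every set $J'$ of $d$ row indices satisfies
\[|\det(A_JU_1)|\cdot|\det(A_{J'}U_2)|=\left|\det\begin{pmatrix}A_JU\\A_{J'}U\end{pmatrix}\right|\leq\Delta.\]
The first factor is a positive integer, because $A_JU=(A_JU_1\,|\,0)$ has rank $n-d$. Hence $AU_2$ is a $\Delta$-modular matrix of full column rank $d$. Apply Theorem~\ref{thm_threshold} to the convex hull of its rows and their negatives.
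\end{proof}

We first treat integer programs in standard form, given by a matrix $M\in\Z^{m\times N}$ of rank $m$. Aliev, De Loera, Eisenbrand, Oertel and Weismantel~\cite{ADEOW} used Siegel's lemma to show that, if the optimum is attained, then some optimal solution has at most $m+\log_2\sqrt{\det(MM^\intercal)}$ nonzero entries. In the following bound, the excess over $m$ depends only on $\Delta$. The corresponding excess in \cite{KW} is quadratic in $\Delta$.

\begin{proposition}\label{prop_support}
Let $M\in\Z^{m\times N}$ be $\Delta$-modular of rank $m$, and let $b\in\Z^m$.
\begin{enumerate}
\item[(i)] Any $m+\Delta$ columns of $M$ admit a nontrivial linear relation with coefficients in $\{-1,0,1\}$.
\item[(ii)] Every vertex of $\conv\{x\in\Z^N:Mx=b,\ x\geq0\}$ has at most $m+\Delta-1$ nonzero entries.
\end{enumerate}
Both bounds are best possible whenever $m\geq\Delta(\Delta-1)$.
\end{proposition}

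\begin{proof}
We may assume that $n=N-m\geq1$. Let the columns of $A\in\Z^{N\times n}$ be a basis of the lattice $\{x\in\Z^N:Mx=0\}$. It is classical that $A$ is $\Delta$-modular, and we recall the argument. Let $\#J=n$ and $\det A_J\neq0$. No nonzero vector in the kernel of $M$ vanishes on $J$, so the columns of $M$ outside $J$ form an invertible matrix $C$. Let $C'$ consist of the remaining columns. Then $A_J\Z^n$ is the kernel of the homomorphism $\Z^J\to\Z^m/C\Z^m$ induced by $C'$. Its index $|\det A_J|$ is therefore at most $|\det C|\leq\Delta$.

Now let $S$ be a set of at least $m+\Delta$ column indices of $M$, and let $I$ be its complement. The subspace $\{x\in\R^n:A_Ix=0\}$ has dimension at least $n-\#I\geq\Delta$. By Corollary~\ref{cor_subspace}, there is a nonzero vector $w=Au\in\{-1,0,1\}^N$ that vanishes outside $S$, and $Mw=0$. This proves (i). If $S$ is the support of a nonnegative integral solution $x$ of $Mx=b$, then $x+w$ and $x-w$ are such solutions as well. So $x$ is not a vertex, which proves (ii).

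For $\Delta=1$ the identity matrix shows the sharpness. Let $\Delta\geq2$ and $d=\Delta-1$, and assume first that $m=d(d+1)$. Let the rows of $V\in\Z^{m\times d}$ be the vectors $v_i-v_j$, $i\neq j$, from Lemma~\ref{lem_example}, and put
\[A=\begin{pmatrix}I_d\\V\end{pmatrix},\qquad M=(-V\,|\,I_m),\qquad b=M\one.\]
Up to sign, the maximal minors of either matrix are the minors of $V$ of all orders, together with $1$. The rows of $A$ lie in $R_d$, so $M$ is $\Delta$-modular. The integral kernel of $M$ is $A\Z^d$, and by Lemma~\ref{lem_example} the only $z\in\Z^d$ with $Az\leq\one$ is $z=0$. Consequently, the $m+\Delta-1$ columns of $M$ admit no relation as in (i), and $\one$ is the only nonnegative integral solution of $Mx=b$. For larger $m$, take the direct sum of $M$ with an identity matrix and extend $b$ by ones.
\end{proof}

\begin{remark}
All square submatrices of the matrices $A$ and $M$ in the last example have determinant at most $\Delta$ in absolute value. Hence neither the threshold nor Proposition~\ref{prop_support} improves if one bounds the minors of every order instead of the maximal ones only.
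\end{remark}

It remains to deal with polyhedra that are given by inequalities.

\begin{proof}[Proof of Theorem \ref{thm_faces}]
Let $F$ be a $k$-dimensional face of $Q_I$ and let $z\in F\cap\Z^n$. Let $I$ index the inequalities that are tight at $z$, and put $L=\{x\in\R^n:A_Ix=0\}$. The smallest face of $Q$ that contains $z$ has dimension $\dim L$.

Consider any $u\in L\cap\Z^n$ with $\|Au\|_\infty=1$. The inequalities in $I$ remain tight at $z\pm u$. Each of the others has slack at least one at $z$, because $b$ is integral. Thus $z+u$ and $z-u$ are lattice points of $Q$. Their midpoint lies in the face $F$ of $Q_I$, so both of them lie in $F$. By Corollary~\ref{cor_subspace}, there are at least $\dim L+1-\Delta$ linearly independent vectors $u$ of this kind. We conclude that
\[k\geq\dim L+1-\Delta,\]
as claimed.

To see that the bound cannot be lowered, let $n=k+\Delta-1$, which we may assume to be positive. Let the rows of $A$ be the vertices of the polytope $P_{n,\Delta}$ from \eqref{eqn_example}, and let $b=\one$. Then $Q=P_{n,\Delta}^\star$, and by \eqref{eqn_example_points} its integer hull is the $k$-dimensional cube $\{0\}\times[-1,1]^k$. This cube contains the origin, which is an interior point of $Q$. So the only face of $Q$ containing the origin is $Q$ itself, and it has dimension $k+\Delta-1$.
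\end{proof}

\end{document}
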